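# A short proof of the Lanneau–Liechti theorem on degrees in the Torelli group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lanneau and Liechti proved that the Torelli group of genus $g\ge2$ contains pseudo-Anosov maps with trace field degree $d$ and stretch factor degree $2d$, for every $1\le d\le 3g-3$. We give a short proof that uses one construction for all $g$ and $d$ and needs no computer. It also shows that in genus two the Torelli examples can be taken from the Thurston–Veech construction, and it extends to every term of the Johnson filtration.

## 1. Introduction

Let $S_g$ be the closed oriented surface of genus $g\ge 2$. Its Torelli group $\mathcal I(S_g)$ consists of the mapping classes that act trivially on $H_1(S_g;\mathbb Z)$. A pseudo-Anosov class with stretch factor $\lambda$ has *stretch factor degree* $[\mathbb Q(\lambda):\mathbb Q]$ and *trace field degree* $[\mathbb Q(\lambda+\lambda^{-1}):\mathbb Q]$.

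A *curve* is an essential simple closed curve. A *multicurve* $\alpha$ is a finite disjoint union of curves; as in [LL], parallel copies are allowed. We write $T_\alpha$ for the product of the Dehn twists about its components. Two multicurves $\alpha,\beta$, taken in minimal position, *fill* if every curve has positive geometric intersection number with one of their components. Equivalently, they cut $S_g$ into discs. The pseudo-Anosov elements of $\langle T_\alpha,T_\beta\rangle$ are then said to arise from the *Thurston–Veech construction*.

> **Theorem.** Let $g\ge2$ and $1\le d\le 3g-3$. There are filling multicurves $\alpha,\beta\subset S_g$ such that
> $$f=T_\alpha T_\beta T_\alpha^{-1}T_\beta^{-1}$$
> lies in $\mathcal I(S_g)$ and is pseudo-Anosov, with trace field degree $d$ and stretch factor degree $2d$.

**Previous results.** Thurston [Th] proved that the stretch factor degree is at most $6g-6$, and stated without proof that his construction attains this bound. Strenner [St] used Penner's construction to determine all stretch factor degrees and trace field degrees in the full mapping class group.

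Lanneau and Liechti [LL, Theorem 3] realised every pair of degrees $(d,2d)$ with $1\le d\le 3g-3$ by the Thurston–Veech construction, and did so inside $\mathcal I(S_g)$ when $g\ge3$. Together with computer-verified examples in $\mathcal I(S_2)$, this gives these degrees in every Torelli group [LL, Theorems 1 and 2]. To my knowledge theirs is the only previous proof. It uses an induction on the genus with Hilbert's irreducibility theorem at each step, separate constructions for four ranges of $d$, and computer checks of irreducibility. A further nonsplitting theorem is needed to pass from degree $d$ to degree $2d$.

**What is new.** The Theorem contains Theorems 1, 2 and 3 of [LL], and removes the restriction $g\ge3$ from the last of these. The main contribution is the proof, which rests on two short lemmas.

1. Twisting a pants decomposition once about each of its dual curves preserves homology classes and produces a triangular intersection matrix. To obtain degree $d$, we keep $d$ of the new curves.
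2. When each of these $d$ curves has its own multiplicity, the polynomial of degree $2d$ satisfied by $\sqrt\lambda$ has degree one in each multiplicity. Its irreducibility follows by comparing coefficients.

One application of Hilbert's theorem then gives both degrees. Section 6, which is not needed for the Theorem, gives the extension to the Johnson filtration.

The idea of applying Hilbert's theorem to numbers of parallel copies is due to Lanneau and Liechti. The principle that the rank of an intersection matrix governs the degree is due to Strenner. Lemma 2 is a variant of the known irreducibility of $\det(\operatorname{diag}(x)+A)$ for an irreducible matrix $A$; see [A, Lemma 5.1]. No result of these papers is used below.

## 2. Standard facts

We write $i(\cdot,\cdot)$ and $\hat\imath(\cdot,\cdot)$ for geometric and algebraic intersection numbers.

**(A) Dehn twists** [FM, Propositions 6.3 and 3.4]. The twist $T_c$ acts on homology by $v\mapsto v+\hat\imath(v,c)[c]$. If $a,b,c$ are curves and $i(a,b)=0$, then
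$$i(a,T_c(b))=i(a,c)\,i(c,b).$$

**(B) Thurston's construction** ([Th, Theorem 7]; see also [FM, §14.1] and [V]). Let $\alpha,\beta$ fill. Let $M$ be the matrix of geometric intersection numbers of their components, and let $\mu>0$ be the largest eigenvalue of $MM^\top$. There is a homomorphism $\rho\colon\langle T_\alpha,T_\beta\rangle\to\mathrm{PSL}_2(\mathbb R)$ with
$$\rho(T_\alpha)=U=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad \rho(T_\beta)=V_\mu=\begin{pmatrix}1&0\\-\mu&1\end{pmatrix}.$$
If $|\operatorname{tr}\rho(h)|>2$, then $h$ is pseudo-Anosov and its stretch factor satisfies $\lambda+\lambda^{-1}=|\operatorname{tr}\rho(h)|$. (This is the usual representation, conjugated by a diagonal matrix.)

**(C) Hilbert's irreducibility theorem** [Se, §§3.2–3.4]. Let $K$ be a number field. Let $F\in K[t,y_1,\dots,y_d]$ be irreducible and monic in $t$. Then $F(t,y)$ is irreducible in $K[t]$ for infinitely many tuples $y$ of positive integers. The Theorem needs only $K=\mathbb Q$.

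## 3. The curves

Put $n=3g-3$.

> **Lemma 1.** There are pants decompositions $a_1,\dots,a_n$ and $b_1,\dots,b_n$ of $S_g$ such that $b_k$ is homologous to $a_k$ for every $k$, and
> $$i(a_j,b_k)>0\iff j\ge k.$$

*Proof.* **The curves $a_j$.** For each $r=1,\dots,g-1$ take two pairs of pants, with cuffs labelled
$$(a_{3r-3},\,a_{3r-2},\,a_{3r-1})\qquad\text{and}\qquad(a_{3r-2},\,a_{3r-1},\,a_{3r}),$$
where $a_0=a_n$. Glue cuffs with equal labels, compatibly with orientations. The result is a closed connected surface of Euler characteristic $2-2g$, so we have a pants decomposition of $S_g$. Each $a_j$ borders two *different* pairs of pants, and $a_{j-1}$ is another cuff of at least one of them.

**The dual curves $c_j$.** Choose two points on $a_j$. In each of the two adjacent pairs of pants, join these points by a simple arc that separates the other two cuffs. Let $c_j$ be the union of the two arcs. It crosses $a_j$ twice, in opposite directions, and is disjoint from every other $a_l$.

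The arcs cut the two pairs of pants into four annuli. Each annulus runs from one of the other cuffs to a loop in $a_j\cup c_j$. In particular, $a_j$ and $c_j$ form no bigon. Hence
$$i(a_j,c_j)=2,\qquad i(a_l,c_j)=0\ \text{ for } l\ne j,\qquad \hat\imath(a_l,c_j)=0\ \text{ for all } l. \tag{1}$$
One of the annuli gives a homotopy of $a_{j-1}$ into $a_j\cup c_j$. A curve $\delta$ with $i(\delta,a_j)=i(\delta,c_j)=0$ can be isotoped off $a_j\cup c_j$, since it can be put in minimal position with both curves at once [FM, Lemma 3.3]. Therefore
$$i(\delta,a_j)=i(\delta,c_j)=0\ \Longrightarrow\ i(\delta,a_{j-1})=0. \tag{2}$$

**The curves $b_k$.** Define
$$b_k=T_{c_n}\cdots T_{c_2}T_{c_1}(a_k).$$
These curves are the images of the $a_k$ under one homeomorphism, so they form a pants decomposition. By (1) and (A), every $T_{c_j}$ fixes the class $[a_k]$. Thus $[b_k]=[a_k]$.

Fix $k$, and put $\delta_0=a_k$ and $\delta_l=T_{c_l}(\delta_{l-1})$, so that $\delta_n=b_k$. The twist $T_{c_l}$ fixes $a_j$ when $l\ne j$. So, as $l$ increases, the number $i(a_j,\delta_l)$ can change only at the step $l=j$. This gives
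$$i(a_j,\delta_{j-1})=i(a_j,a_k)=0,\qquad i(a_j,\delta_j)=i(a_j,b_k). \tag{3}$$
By (A), (1) and (3),
$$i(a_j,b_k)=i\big(a_j,T_{c_j}(\delta_{j-1})\big)=2\,i(c_j,\delta_{j-1}). \tag{4}$$

For $j\le k$ we have $\delta_{j-1}=a_k$. So (4) equals $0$ for $j<k$ and $4$ for $j=k$.

Now let $j>k$, and suppose inductively that $i(a_{j-1},b_k)>0$. By (3), we have $i(a_{j-1},\delta_{j-1})>0$ and $i(a_j,\delta_{j-1})=0$. Then (2) forces $i(c_j,\delta_{j-1})>0$, and (4) gives $i(a_j,b_k)>0$. $\square$

## 4. The polynomial

> **Lemma 2.** Let $Z=(z_{kl})$ be an invertible symmetric $d\times d$ rational matrix with no zero entry. Let $p,q\in\mathbb Q[t]$ be nonzero and coprime, and let $Y=\operatorname{diag}(y_1,\dots,y_d)$. Then
> $$F=\det(pI-qYZ)$$
> is irreducible in $\mathbb Q[t,y_1,\dots,y_d]$.

*Proof.* Expand the determinant by linearity in each row. This shows that $F$ has degree one in each $y_k$. For $J\subseteq\{1,\dots,d\}$, the coefficient of $\prod_{k\in J}y_k$ is
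$$F_J=p^{\,d-|J|}(-q)^{|J|}\det Z_J,$$
where $Z_J$ is the principal submatrix on $J$ and $\det Z_\emptyset=1$.

Let $F=GH$. Each $y_k$ occurs in exactly one of the two factors. Suppose that $y_k$ occurs in $G$ and $y_l$ occurs in $H$. Setting the other $y$'s to zero gives
$$F_\emptyset+F_{\{k\}}y_k+F_{\{l\}}y_l+F_{\{k,l\}}y_ky_l=(G_0+G_1y_k)(H_0+H_1y_l)$$
with $G_0,G_1,H_0,H_1\in\mathbb Q[t]$. Hence $F_\emptyset F_{\{k,l\}}=F_{\{k\}}F_{\{l\}}$. After cancelling $p^{2d-2}q^2$, this reads
$$z_{kk}z_{ll}-z_{kl}^2=z_{kk}z_{ll},$$
which contradicts $z_{kl}\ne0$.

So one of the factors lies in $\mathbb Q[t]$. It divides both $F_\emptyset=p^d$ and $F_{\{1,\dots,d\}}=(-q)^d\det Z$, and is therefore constant. $\square$

## 5. Proof of the Theorem

Take the curves of Lemma 1. Let $\alpha=a_1\cup\dots\cup a_n$. Let $\beta$ consist of $y_k$ parallel copies of $b_k$ for $k=1,\dots,d$, where the positive integers $y_k$ are chosen below.

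**The pair fills.** A curve disjoint from the pants decomposition $\alpha$ is isotopic to some $a_j$, and $i(a_j,b_1)>0$ for every $j$.

**The commutator $f$ lies in the Torelli group.** Since $[b_k]=[a_k]$, fact (A) shows that $T_\beta$ acts on homology in the same way as $T_{a_1}^{y_1}\cdots T_{a_d}^{y_d}$. This product commutes with $T_\alpha$. So $f$ acts trivially on homology.

**The stretch factor.** Let $X$ be the $n\times d$ matrix with entries $i(a_j,b_k)$, and put $Z=X^\top X$. By Lemma 1, the top $d\times d$ block of $X$ is triangular with nonzero diagonal, so $Z$ is positive definite. The last row of $X$ is positive, so all entries of $Z$ are positive.

Put $Y=\operatorname{diag}(y_1,\dots,y_d)$. The matrix $YZ$ is similar to $Y^{1/2}ZY^{1/2}$, so all its eigenvalues are positive. In the notation of (B) we have $MM^\top=XYX^\top$, which has the same nonzero eigenvalues as $YX^\top X=YZ$. Thus $\mu$ is an eigenvalue of $YZ$.

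We compute
$$\operatorname{tr}\big(UV_\mu\cdot U^{-1}V_\mu^{-1}\big)=\operatorname{tr}\left[\begin{pmatrix}1-\mu&1\\-\mu&1\end{pmatrix}\begin{pmatrix}1-\mu&-1\\ \mu&1\end{pmatrix}\right]=2+\mu^2 .$$
By (B), $f$ is pseudo-Anosov and $\lambda+\lambda^{-1}=2+\mu^2$. Equivalently, $\theta=\sqrt\lambda$ satisfies $\theta-\theta^{-1}=\mu$. So $\theta$ is a root of
$$F(t,y)=\det\big((t^2-1)I-t\,YZ\big),$$
which is monic of degree $2d$ in $t$.

**The degrees.** The matrix $Z$ does not depend on $y$. By Lemma 2 and (C), we can choose the positive integers $y_k$ so that $F(t,y)$ is irreducible in $\mathbb Q[t]$. Its $2d$ distinct roots are then the Galois conjugates of $\theta$.

For each root $\tau$, the number $\tau-\tau^{-1}$ is an eigenvalue of $YZ$ and hence positive. So $\tau$ and $-\tau$ are never both roots. The $2d$ roots therefore have distinct squares, and these squares are the conjugates of $\lambda$. Thus $\lambda$ has degree $2d$.

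Finally, $\lambda+\lambda^{-1}=2+\mu^2$ has degree at most $d$, because $\mu$ is an eigenvalue of a $d\times d$ integer matrix. It has degree at least $d$, because $\lambda$ is at most quadratic over $\mathbb Q(\lambda+\lambda^{-1})$. So the trace field degree is $d$. $\blacksquare$

## 6. Further consequences

**Other choices in Lemma 2.** With $(p,q)=((t-1)^2,t)$, Lemma 2 and (C) give multiplicities for which the plain product $T_\alpha T_\beta^{-1}$, of trace $2+\mu$, has stretch factor degree $2d$. With $(p,q)=(t^2,1)$, they give multiplicities for which $\sqrt\mu$ has degree $2d$. The latter statement is [LL, Theorem 5].

**Deeper subgroups.** Iterated commutators of two multitwists are a known source of pseudo-Anosov maps deep in the Johnson filtration; see [FLM]. With our curves we can also prescribe their degrees.

> **Corollary.** Let $g\ge2$, and let $N$ be a normal subgroup of $\mathcal I(S_g)$ with solvable quotient, for example any term of the Johnson filtration. For every $1\le d\le 3g-3$, the group $N$ contains a pseudo-Anosov map arising from the Thurston–Veech construction with trace field degree $d$ and stretch factor degree $2d$.

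*Proof.* Keep $\alpha,\beta,\mu$ from Section 5. The field $K=\mathbb Q(\mu)$ has degree $d$, and the conjugates $\mu_1,\dots,\mu_d$ of $\mu$ are positive.

Choose $m$ so that $N$ contains the $m$th derived subgroup of $\mathcal I(S_g)$. Choose a word $w\ne1$ in the $(m+1)$st derived subgroup of the free group on $u,v$. The commutator subgroup of $\langle T_\alpha,T_\beta\rangle$ lies in $\mathcal I(S_g)$. Hence $f_s=w(T_\alpha,T_\beta^s)$ lies in $N$ for every positive integer $s$.

The word $w$ is not conjugate to a power of $u$ or $v$. After conjugating, we may therefore write $w=u^{k_1}v^{l_1}\cdots u^{k_r}v^{l_r}$ with $r\ge1$ and all exponents nonzero. Put $R(x)=\operatorname{tr}w(U,V_x)\in\mathbb Z[x]$. Since
$$U^kV_x^l=\begin{pmatrix}1&k\\0&1\end{pmatrix}+x\begin{pmatrix}-kl&0\\-l&0\end{pmatrix},$$
the coefficient of $x^r$ in $R$ is $\prod_j(-k_jl_j)\ne0$. So $R$ is nonconstant. As $V_\mu^s=V_{s\mu}$, the trace of $\rho(f_s)$ is $\pm R(s\mu)$.

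For large $s$ we have $|R(s\mu)|>2$, so $f_s$ is pseudo-Anosov. Also, $R$ is strictly monotone near $+\infty$, so the conjugates $R(s\mu_1),\dots,R(s\mu_d)$ are distinct for large $s$. The trace field of $f_s$ is then $K$.

The polynomial $t^2-R(s\mu)t+1$ is irreducible in $K[t,s]$. Otherwise it would have two roots in $K[s]$ with product $1$. They would be constant, and so would their sum $R(s\mu)$. By (C), the polynomial stays irreducible over $K$ for infinitely many positive integers $s$. For large such $s$, the stretch factor of $f_s$ is, up to sign, one of its roots. It is therefore quadratic over $K$ and has degree $2d$. $\square$
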